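\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
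\newcommand{\STOP}{\operatorname{STop}}
\newcommand{\ks}{\operatorname{ks}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Mapping class groups of simply connected 4-manifolds via doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Orson and Powell's computation of the topological
mapping class group of a compact, simply connected 4-manifold with boundary.
The proof passes to the double and applies the classical theorems on closed
4-manifolds there. It also recovers their classification of diffeomorphisms up
to smooth pseudo-isotopy.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact, oriented, simply connected topological $4$-manifold. We
write $\Homeo^+(X,\partial X)$ for the group of orientation preserving
homeomorphisms of $X$ that fix every point of the boundary. Its group of isotopy
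classes $\pi_0\Homeo^+(X,\partial X)$ is the \emph{topological mapping class
group} of $X$. For closed $X$, theorems of Freedman~\cite{F}, Perron~\cite{Per},
and Quinn~\cite{Q86} (see also Kreck~\cite{K79}) identify this group with the
isometry group of the intersection form $\lambda_X$ on $H_2(X)$.

In the presence of boundary, the action on $H_2(X)$ need not determine the
mapping class of a homeomorphism $F$, and two finer invariants are used. The
first is the variation $\Delta_F\colon H_2(X,\partial X)\to H_2(X)$, which lies
in Saeki's group $\V(H_2(X),\lambda_X)$ of Poincar\'e variations~\cite{S06}. The
second, defined when $X$ is spin, is a class
$\Theta(F)\in H^1(X,\partial X;\Z/2)$ recording how $F$ moves the spin structure
relative to the boundary. We recall both in Section~\ref{sec:invariants}. Orson
and Powell~\cite[Theorem~A]{OP} proved that these invariants are complete and
take all possible values.

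\begin{theoremalpha}[Orson--Powell]\label{thm:A}
Suppose $X$ is a compact, oriented, simply connected topological $4$-manifold,
whose boundary is allowed to be empty or disconnected.
\begin{enumerate}
\item If $X$ is spin, then
\[
(\Theta,\Delta)\colon \pi_0\Homeo^+(X,\partial X)\to
H^1(X,\partial X;\Z/2)\times\V(H_2(X),\lambda_X)
\]
is an isomorphism of groups.
\item If $X$ is not spin, then
\[
\Delta\colon \pi_0\Homeo^+(X,\partial X)\to\V(H_2(X),\lambda_X)
\]
is an isomorphism of groups.
\end{enumerate}
\end{theoremalpha}

We give a new proof, which rests on one observation. The boundary of
$X\times[0,1]$ is the double $D$ of $X$, and a pseudo-isotopy from the identity
to $F$ is the same thing as an extension over $X\times[0,1]$ of the
homeomorphism $\wh F=F\cup\Id$ of $D$. Now $\wh F$ acts trivially on $H_2(D)$
exactly when $\Delta_F=0$. If $\partial X$ is nonempty and connected, then $D$ is
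closed and simply connected, so $\Delta_F=0$ implies that $\wh F$ is isotopic to
the identity. Running this isotopy in a collar of $D$ gives the extension. Hence
$F$ is pseudo-isotopic to the identity, and so isotopic to it by the
pseudo-isotopy theorem of Perron and Quinn.

Surjectivity is also read off from the double, because the Poincar\'e variations
are precisely the isometries of $H_2(D)$ that fix the homology of one half. If
$\partial X$ is disconnected, we make it connected by drilling out tubes. General
position shows that $\Theta(F)$ is the only obstruction to making $F$ the identity
on these tubes.

The proof of injectivity in \cite{OP} uses Kreck's modified surgery~\cite{K99}.
It determines the normal $2$-type of $X$, computes a $5$-dimensional bordism group
with the James spectral sequence, and identifies $\Theta(F)$ and $\Delta_F$ with
two obstruction classes. Goh~\cite{Goh} recently obtained a second proof of
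injectivity from a classification of $h$-cobordisms, using modified surgery over
the normal $1$-type. For smooth manifolds with connected boundary,
Saeki~\cite{S02,S06} had earlier used open books to show that the variation
determines the stable isotopy class. We need none of these methods. Like
\cite{OP}, we do rely on the Perron--Quinn theorem and on Freedman's theory; the
results we quote are stated in Section~\ref{subsec:background}. To show that the
difficulty has not simply been moved into the injectivity theorem for closed
manifolds, Appendix~\ref{app} proves the consequence of it that we use, in one
paragraph, from the classification of simply connected $5$-manifolds.

We have not found the above argument for injectivity in the literature. The other
ingredients have precedents. Realising a variation through an isometry of the
double is Saeki's idea~\cite[Theorem~3.7]{S06}, and regluing the boundary of a
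$5$-manifold to produce an $h$-cobordism goes back to Wall~\cite{W}. Drilling out
tubes, which Orson and Powell credit to Teichner, and twisting the tubes to
realise $\Theta$, both occur in the proof of surjectivity in \cite{OP}; here
drilling serves for injectivity as well. Our use of the frame bundle is standard,
and is close to an argument communicated by Auckly in \cite[Appendix~A]{OP}. We
prove what we need of these ideas, and do not invoke any result of \cite{OP} or
the realisation theorems of Boyer~\cite{B} and Saeki~\cite{S06}.

The same argument gives the smooth half of \cite[Theorem~3.1]{OP}.

\begin{theoremalpha}[Orson--Powell]\label{thm:B}
Suppose in addition that $X$ is smooth and that $F\in\Homeo^+(X,\partial X)$ is a
diffeomorphism. If $\Delta_F=0$, and $\Theta(F)=0$ in the case that $X$ is spin,
then $F$ is smoothly pseudo-isotopic to the identity rel.\ boundary.
\end{theoremalpha}

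The stable smooth mapping class group is computed in \cite[Section~3.3]{OP} by a
brief deduction from these two theorems, which we do not repeat.

\subsection*{Organisation}
Section~\ref{sec:invariants} defines the invariants and lists the results we
quote. In Section~\ref{sec:main} we reduce Theorem~\ref{thm:A} to a
pseudo-isotopy statement and a realisation statement. These are proved in
Section~\ref{sec:connected} for empty or connected boundary, and in
Section~\ref{sec:disconnected} for disconnected boundary. The latter section ends
with the proof of Theorem~\ref{thm:B}. Appendix~\ref{app} is not needed for the
proofs.

\section{Conventions, invariants, and background}\label{sec:invariants}

In this section we define the two invariants and interpret the variation in terms
of the double. Throughout, $X$ is as in Theorem~\ref{thm:A}, $I=[0,1]$, and $B^n$
is the closed unit ball. Homology has integer coefficients unless others are
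shown, and isotopies of $X$ are fixed on $\partial X$.

\begin{definition}
Let $X_+$ and $X_-$ be copies of $X$, and let $f$ be an orientation preserving
homeomorphism of $\partial X$. The \emph{twisted double} $D_f=X_+\cup_f X_-$ is
formed by gluing $x\in\partial X_-$ to $f(x)\in\partial X_+$, and is oriented
compatibly with $X_+$. The \emph{double} is $D=D_{\Id}$. A homeomorphism $F$ of
$X$ that extends $f$ determines a homeomorphism
\[
\wh F=F\cup\Id\colon D\to D_f .
\]
Every homeomorphism $D\to D_f$ that is the identity on $X_-$ has this form.
\end{definition}

Absorbing $\partial X\times I$ into a collar, we identify $D$ with
$\partial(X\times I)$ so that
\[
X_+=X\times\{1\},\qquad X_-=(X\times\{0\})\cup(\partial X\times I).
\]
The usual definition of pseudo-isotopy rel.\ boundary then reads as follows:
$F\in\Homeo^+(X,\partial X)$ is \emph{pseudo-isotopic to the identity} if $\wh F$
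extends to a homeomorphism of $X\times I$.

\subsection{The spin invariant}\label{subsec:spin}

Suppose that $X$ is spin. As $X$ is simply connected, its stable tangent
microbundle (equivalently, its stable normal bundle) has a unique spin structure
$\mathfrak s$ up to isomorphism. For $F\in\Homeo^+(X,\partial X)$, the spin
structures $\mathfrak s$ and $F^*\mathfrak s$ are identified over $\partial X$.
Their difference class is
\[
\Theta(F)\in H^1(X,\partial X;\Z/2).
\]
It is an isotopy invariant, and $\Theta(G\circ F)=F^*\Theta(G)+\Theta(F)$. Here
$F^*=\Id$, because $H^1(X,\partial X;\Z/2)$ is a quotient of
$H^0(\partial X;\Z/2)$. So $\Theta$ is a homomorphism.

\subsection{Poincar\'e variations as isometries of the double}

Since $H_1(X)=0$ and $H_1(X,\partial X)$ is free, the groups $H_2(X)$ and
$H_2(X,\partial X)$ are free and the intersection pairing $a\cdot x$ between them
is perfect. Let $j\colon H_2(X)\to H_2(X,\partial X)$ be the natural map. For a
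homomorphism $\Delta\colon H_2(X,\partial X)\to H_2(X)$, define its transpose
$\Delta^!\colon H_2(X,\partial X)\to H_2(X)$ by
$\Delta^!x\cdot y=\Delta y\cdot x$. For two such homomorphisms, set
\[
\Delta_1*\Delta_2=\Delta_1+\Delta_2-\Delta_1j\Delta_2 .
\]

\begin{definition}
We call $\Delta$ a \emph{Poincar\'e variation} if
$\Delta+\Delta^!=\Delta j\Delta^!$, that is if $\Delta*\Delta^!=0$. The set of
these, with the operation $*$, is denoted $\V(H_2(X),\lambda_X)$, or $\V(X)$ for
short. The \emph{variation} of $F\in\Homeo^+(X,\partial X)$ is given on relative
cycles by $\Delta_F[c]=[c-F(c)]$.
\end{definition}

For any twisted double, consider the maps
\[
i_\pm\colon H_2(X)=H_2(X_\pm)\to H_2(D_f),\qquad
p_\pm\colon H_2(D_f)\to H_2(D_f,X_\mp)\cong H_2(X,\partial X).
\]
They satisfy $i_\pm a\cdot z=\pm\, a\cdot p_\pm z$ and $p_+i_+=j$.

\begin{lemma}\label{lem:perp}
The maps $p_\pm$ are surjective, the maps $i_\pm$ are injective, and
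\[
\im i_\pm=\ker p_\mp=(\im i_\mp)^\perp .
\]
\end{lemma}

\begin{proof}
As $H_1(X)=0$, the exact sequences of the pairs $(D_f,X_\pm)$ show that $p_\mp$ is
surjective with kernel $\im i_\pm$. The remaining claims follow from
$i_\pm a\cdot z=\pm\, a\cdot p_\pm z$, because the pairing on the right is perfect.
\end{proof}

In particular $H_2(D)$ is free, so its intersection form is nonsingular. For any
homomorphism $\Delta\colon H_2(X,\partial X)\to H_2(X)$, put
\[
\phi_\Delta=\Id-i_+\Delta p_+\colon H_2(D)\to H_2(D).
\]

\begin{proposition}\label{prop:dictionary}
The map $\Delta\mapsto\phi_\Delta$ is an isomorphism from $\V(X)$ to the group of
isometries of $H_2(D)$ that fix $\im i_-$ pointwise. For
$F\in\Homeo^+(X,\partial X)$ we have $\wh F_*=\phi_{\Delta_F}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perp}, $\Delta\mapsto\phi_\Delta$ is a bijection from the set of
all homomorphisms $\Delta$ to the set of endomorphisms $\phi$ such that
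$\Id-\phi$ vanishes on $\im i_-$ and takes values in $(\im i_-)^\perp$. If $\phi$
is an isometry, then the second condition follows from the first.

Since $p_+i_+=j$, we have $\phi_{\Delta_1}\phi_{\Delta_2}=\phi_{\Delta_1*\Delta_2}$.
The adjoint of $\phi_\Delta$ is $\phi_{\Delta^!}$, because
\[
i_+\Delta p_+z\cdot w=\Delta p_+z\cdot p_+w=\Delta^!p_+w\cdot p_+z
=z\cdot i_+\Delta^!p_+w .
\]
So $\phi_\Delta$ is an isometry if and only if $\phi_\Delta\phi_{\Delta^!}=\Id$,
which is to say $\Delta*\Delta^!=0$. This proves the first statement.

For the second, represent $z\in H_2(D)$ by a cycle $c_++c_-$, with $c_\pm$ a chain
in $X_\pm$. Then $p_+z=[c_+]$, so $z-\wh F_*z=[c_+-F(c_+)]=i_+\Delta_Fp_+z$.
\end{proof}

It follows that $\V(X)$ is a group, and that $F\mapsto\Delta_F$ defines a
homomorphism $\pi_0\Homeo^+(X,\partial X)\to\V(X)$.

\subsection{Background theorems}\label{subsec:background}

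We quote the following results. The first is the closed case of
Theorem~\ref{thm:A}; see \cite[Theorem~1.5 and Addendum]{F}, \cite{Per},
\cite[Theorem~1.1]{Q86}, and \cite[Theorem~10.1]{FQ}. Quinn's proof is corrected in
\cite{CH,GGHKP}.

\begin{theorem}[Freedman, Perron, Quinn]\label{thm:closed}
Let $M$ and $M'$ be closed, oriented, simply connected topological $4$-manifolds
with equal Kirby--Siebenmann invariants.
\begin{enumerate}
\item\label{it:exist} Every isometry $H_2(M)\to H_2(M')$ is induced by an
orientation preserving homeomorphism.
\item\label{it:unique} An orientation preserving homeomorphism of $M$ that acts
trivially on $H_2(M)$ is isotopic to the identity.
\end{enumerate}
\end{theorem}

The Kirby--Siebenmann invariant $\ks\in\Z/2$ is additive under gluing along
boundaries \cite[Section~10.2B]{FQ}, so $\ks(D_f)=2\ks(X)=0$ for every $f$. Next is
the relative $h$-cobordism theorem \cite[Theorem~7.1A]{FQ}, in our notation.

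\begin{theorem}[Freedman--Quinn]\label{thm:hcob}
Let $W$ be a compact topological $5$-manifold whose boundary is the union of two
compact $4$-manifolds $A_+$ and $A_-$ along their common boundary. If both
inclusions $A_\pm\to W$ are homotopy equivalences, then every homeomorphism
$X_-\to A_-$ extends to a homeomorphism $X\times I\to W$.
\end{theorem}

For the pseudo-isotopy theorem, see \cite{Per}, \cite[Theorem~1.4]{Q86}, and
\cite{GGHKP}.

\begin{theorem}[Perron, Quinn]\label{thm:PQ}
If $F\in\Homeo^+(X,\partial X)$ is pseudo-isotopic to the identity, then it is
isotopic to the identity.
\end{theorem}

The last result is needed only for disconnected boundary; see
\cite[Section~2.2]{Q82} and \cite[Sections~8.1 and~8.2]{FQ}.

\begin{theorem}[Quinn]\label{thm:smoothing}\leavevmode
\begin{enumerate}
\item\label{it:point} The complement of an interior point in $X$ admits a smooth
structure.
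\item\label{it:handle} Let $h$ be a homeomorphism from $I\times\R^3$ to a smooth
$4$-manifold, which is a diffeomorphism near the boundary. By a compactly
supported isotopy, fixed near the boundary, $h$ can be made a diffeomorphism near
$I\times\{0\}$.
\end{enumerate}
\end{theorem}

\section{Pseudo-isotopy, realisation, and the proof of Theorem~\ref{thm:A}}
\label{sec:main}

In this section we state the two results that occupy the rest of the article, and
deduce Theorem~\ref{thm:A} from them.

\begin{theorem}\label{thm:pseudo}
Let $F\in\Homeo^+(X,\partial X)$ satisfy $\Delta_F=0$, and also $\Theta(F)=0$ if
$X$ is spin. Then $F$ is pseudo-isotopic to the identity.
\end{theorem}

\begin{theorem}\label{thm:realise}\leavevmode
\begin{enumerate}
\item\label{it:realDelta} Every element of $\V(X)$ equals $\Delta_F$ for some
$F\in\Homeo^+(X,\partial X)$. If $X$ is spin, we can choose $F$ with $\Theta(F)=0$.
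\item\label{it:realTheta} If $X$ is spin, every element of
$H^1(X,\partial X;\Z/2)$ equals $\Theta(F)$ for some $F\in\Homeo^+(X,\partial X)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We saw in Section~\ref{sec:invariants} that the maps are homomorphisms. They are
injective by Theorems~\ref{thm:pseudo} and~\ref{thm:PQ}. They are surjective by
Theorem~\ref{thm:realise}: in the spin case the image contains $\{0\}\times\V(X)$
and projects onto $H^1(X,\partial X;\Z/2)$.
\end{proof}

\section{The case of connected boundary}\label{sec:connected}

In this section we prove Theorems~\ref{thm:pseudo} and~\ref{thm:realise} when
$\partial X$ is empty or connected. Then $H^1(X,\partial X;\Z/2)=0$, so $\Theta$
plays no role.

If $X$ is closed, then $j=\Id$, the Poincar\'e condition says that $\Id-\Delta$ is
an isometry, and $\Id-\Delta_F=F_*$. So both theorems follow from
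Theorem~\ref{thm:closed}. For the rest of the section, $\partial X$ is nonempty and
connected. By the Seifert--van Kampen theorem, every $D_f$ is then simply
connected.

\subsection{Constructing pseudo-isotopies}\label{subsec:trick}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo} for connected boundary]
Since $\Delta_F=0$, Proposition~\ref{prop:dictionary} shows that $\wh F$ acts
trivially on $H_2(D)$. By Theorem~\ref{thm:closed}\eqref{it:unique} there is an
isotopy $g_s$ of $D$ with $g_0=\wh F$ and $g_1=\Id$. Choose a collar
$D\times[0,1]\subseteq X\times I$ with $D\times\{0\}=\partial(X\times I)$. The map
that is $(y,s)\mapsto(g_s(y),s)$ on the collar, and the identity elsewhere, is a
homeomorphism of $X\times I$ extending $\wh F$.
\end{proof}

\subsection{Realising variations}

We allow a twisted double in the next statement, for use in
Section~\ref{subsec:twist}.

\begin{proposition}\label{prop:extend}
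Let $f$ be an orientation preserving homeomorphism of the nonempty, connected
boundary $\partial X$. Let $\phi\colon H_2(D)\to H_2(D_f)$ be an isometry with
$\phi\, i_-=i_-$. Then $f$ extends to a homeomorphism $F$ of $X$ with
$\wh F_*=\phi$.
\end{proposition}

\begin{proof}
Write $\rho\colon H_2(D)\to H_2(X\times I)=H_2(X)$ for the inclusion induced map,
so that $\rho\, i_\pm=\Id$. By Theorem~\ref{thm:closed}\eqref{it:exist} there is an
orientation preserving homeomorphism $h\colon D_f\to D$ with $h_*=\phi^{-1}$. We
have $h_*i_-=i_-$. Taking orthogonal complements and using Lemma~\ref{lem:perp},
$h_*$ carries $\im i_+$ onto $\im i_+$. Hence both restrictions
$h\colon X_\pm\to X\times I$ induce isomorphisms on $H_2$. As
$H_3(X)\cong H^1(X,\partial X)=0$ and $H_4(X)=0$, they are homotopy equivalences by
Whitehead's theorem.

Apply Theorem~\ref{thm:hcob} with $W=X\times I$ and $A_\pm=h(X_\pm)$, to extend
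$h|_{X_-}$ to a homeomorphism $G$ of $X\times I$. Let $g=G|_D$. Then
$h^{-1}g\colon D\to D_f$ is the identity on $X_-$, so it equals $\wh F$ for a
homeomorphism $F$ extending $f$.

It remains to show that $g_*=\phi^{-1}\wh F_*$ is the identity. It is an isometry
fixing $\im i_-$ pointwise, so $g_*=\phi_\Gamma$ for some $\Gamma\in\V(X)$. From
$G_*\rho=\rho g_*$ we get $G_*=G_*\rho\, i_-=\rho\, i_-=\Id$. Therefore
$\rho=\rho\,\phi_\Gamma=\rho-\Gamma p_+$. Since $p_+$ is surjective, $\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realise} for connected boundary]
Given $\Delta\in\V(X)$, apply Proposition~\ref{prop:extend} with $f=\Id$ and
$\phi=\phi_\Delta$. By Proposition~\ref{prop:dictionary}, the resulting $F$ has
$\Delta_F=\Delta$.
\end{proof}

\section{The case of disconnected boundary}\label{sec:disconnected}

In this section $\partial X$ has components $Y_0,\dots,Y_k$, with $k\geq1$. We
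reduce to Section~\ref{sec:connected} by joining the components with tubes.

\subsection{Drilling out tubes}

\begin{construction}
Fix an interior point $x_0$ and, by Theorem~\ref{thm:smoothing}\eqref{it:point}, a
smooth structure on $X^\circ=X\sm\{x_0\}$. Choose disjoint, smooth, properly
embedded arcs $\gamma_1,\dots,\gamma_k$ in $X^\circ$, with $\gamma_i$ running from
$Y_0$ to $Y_i$. They form a basis of $H_1(X,\partial X;\Z/2)$. Let $\gamma$ be their
union. Choose disjoint, orientation preserving, smooth tubular neighbourhoods
$e_i\colon I\times\R^3\to X^\circ$ of the arcs, and set
\[
T=\bigcup_i e_i(I\times B^3),\qquad N=\overline{X\sm T},\qquad
S_i=e_i(\{\tfrac12\}\times S^2).
\]
Then $\partial N$ is a connected sum of $Y_0,\dots,Y_k$ along the spheres $S_i$. In
particular $\partial N$ is connected, and each $S_i$ is null-homologous in it.
\end{construction}

\begin{lemma}\label{lem:drill}
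The manifold $N$ is simply connected. There is an isomorphism $\V(N)\to\V(X)$ that
takes $\Delta_{F_0}$ to $\Delta_{F_0\cup\Id_T}$ for every
$F_0\in\Homeo^+(N,\partial N)$.
\end{lemma}

\begin{proof}
We obtain $X$ from $N$ by attaching $3$-handles along the null-homologous spheres
$S_i$. So $\pi_1(N)=1$, and the inclusion induces an isomorphism
$\iota\colon H_2(N)\to H_2(X)$. The map
\[
u\colon H_2(X,\partial X)\to H_2(X,\partial X\cup T)\cong H_2(N,\partial N)
\]
satisfies $a\cdot ux=\iota a\cdot x$, so it is an isomorphism too, and
$uj\iota=j$. These identities show that the bijection
$\Delta\mapsto\iota\Delta u$ respects transposes and the operation $*$, so it maps
$\V(N)$ isomorphically to $\V(X)$. Finally,
$\Delta_{F_0\cup\Id_T}=\iota\Delta_{F_0}u$ by naturality of the variation for the
inclusions $(X,\partial X)\subseteq(X,\partial X\cup T)\supseteq(N,\partial N)$.
\end{proof}

\subsection{Making a homeomorphism the identity on the tubes}

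Let $P\to X^\circ$ be the bundle of oriented tangent frames. Let
$\dot e_i\colon I\to P$ be the path of frames given by the derivative of $e_i$
along $I\times\{0\}$. Say that $F\in\Homeo^+(X,\partial X)$ is \emph{smooth along
$\gamma$} if it is the identity near the endpoints of the arcs, and restricts to a
smooth embedding of a neighbourhood of $\gamma$ into $X^\circ$. For such an $F$, the
paths $dF\circ\dot e_i$ and $\dot e_i$ have the same endpoints. Let
$\ell_i(F)\in\pi_1(P)$ be the class of the loop that they form.

\begin{lemma}\label{lem:frames}
If $X$ is not spin, then $\pi_1(P)=0$. If $X$ is spin, then $\pi_1(P)\cong\Z/2$ is
generated by a full rotation of a frame, and $\ell_i(F)=\Theta(F)(\gamma_i)$ for
every $F$ that is smooth along $\gamma$.
\end{lemma}

\begin{proof}
As $X^\circ$ is simply connected, there is an exact sequence
\[
\pi_2(X^\circ)\xrightarrow{w_2}\pi_1(\GL^+_4(\R))\cong\Z/2\to\pi_1(P)\to0 .
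\]
Since $\pi_2(X^\circ)\cong H_2(X)$, the first map is zero exactly when $X$ is spin.
This computes $\pi_1(P)$.

Suppose $X$ is spin. The map $\SO\to\STOP$ is an isomorphism on $\pi_1$, so over
$X^\circ$ we may work with smooth spin structures, and $\mathfrak s$ is the
universal cover $\wt P\to P$. By definition, $\Theta(F)(\gamma_i)$ vanishes if and
only if the identification of $\wt P$ with $(dF)^*\wt P$ over the endpoints of
$\gamma_i$ extends along $\gamma_i$. This happens if and only if lifts of
$\dot e_i$ and $dF\circ\dot e_i$ that start at the same point of $\wt P$ also end at
the same point, that is, if and only if $\ell_i(F)=0$.
\end{proof}

\begin{lemma}\label{lem:straighten}
Let $F\in\Homeo^+(X,\partial X)$. If $X$ is spin, assume that $\Theta(F)=0$. Then
$F$ is isotopic to a homeomorphism that is the identity near $\gamma$.
\end{lemma}

\begin{proof}
Using a collar and the homogeneity of the interior of $X$, isotope $F$ so that it
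is the identity near $\partial X$ and fixes $x_0$. Each $F\circ e_i$ is then a
homeomorphism onto an open subset of $X^\circ$, and is a diffeomorphism near
$\partial I\times\R^3$. Theorem~\ref{thm:smoothing}\eqref{it:handle} gives an
isotopy of $F$, compactly supported in the images of the $e_i$, after which $F$ is
smooth along $\gamma$. By Lemma~\ref{lem:frames}, every $\ell_i(F)$ vanishes.
Choose homotopies $H^i_s$ in $P$, rel.\ endpoints, from $dF\circ\dot e_i$ to
$\dot e_i$.

These project to a homotopy in $X^\circ$ from $F|_\gamma$ to the inclusion of
$\gamma$. We may take it to be stationary near the endpoints, and otherwise to
avoid $\partial X$. A generic one-parameter family of maps from a $1$-manifold to a
$4$-manifold consists of embeddings. So after a small perturbation, which we lift
to $P$, this homotopy is a smooth isotopy. Extend it to an ambient isotopy $G_s$,
with $G_0=\Id$ and with compact support in the interior of $X^\circ$.

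Now $G_1F$ fixes $\gamma$ pointwise, and $d(G_1G_s^{-1})\circ H^i_s$ is a homotopy
rel.\ endpoints from $d(G_1F)\circ\dot e_i$ to $\dot e_i$ through framings of
$TX^\circ|_{\gamma_i}$. The map $\pi_1(\GL_3^+(\R))\to\pi_1(\GL_4^+(\R))$ is an
isomorphism. Hence the normal framings of $\gamma_i$ induced by $G_1Fe_i$ and by
$e_i$ are homotopic rel.\ endpoints. By uniqueness of tubular neighbourhoods, a
further ambient isotopy, compactly supported in the interior of $X^\circ$, makes
these two embeddings agree near $I\times\{0\}$. Both ambient isotopies extend over
$x_0$ by the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo} for disconnected boundary]
By Lemma~\ref{lem:straighten} we may assume that $F$ is the identity near $\gamma$.
Rescale the $e_i$ in the $\R^3$ direction so that $F$ is the identity on $T$, and
write $F=F_0\cup\Id_T$. By Lemma~\ref{lem:drill}, $\Delta_{F_0}=0$. So $F_0$ is
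pseudo-isotopic to the identity, by Section~\ref{subsec:trick}. Extend the
pseudo-isotopy by the identity over $T\times I$.
\end{proof}

\subsection{Realising the invariants}\label{subsec:twist}

\begin{proof}[Proof of Theorem~\ref{thm:realise} for disconnected boundary]
For \eqref{it:realDelta}, realise the corresponding element of $\V(N)$ by some
$F_0\in\Homeo^+(N,\partial N)$, using Section~\ref{sec:connected}. By
Lemma~\ref{lem:drill}, $F=F_0\cup\Id_T$ has the required variation. If $X$ is spin,
then $\Theta(F)=0$ by Lemma~\ref{lem:frames}.

For \eqref{it:realTheta}, fix $\epsilon\in H^1(X,\partial X;\Z/2)$. Let $r_t$ be a
smooth loop generating $\pi_1(\SO(3))$ that is the identity near $t=0,1$. Define
$\tau\colon T\to T$ by $e_i(t,v)\mapsto e_i(t,r_tv)$ on those tubes with
$\epsilon(\gamma_i)=1$, and by the identity on the others. Let $f$ be the
homeomorphism of $\partial N$ that equals $\tau$ on $C=\bigcup_ie_i(I\times S^2)$
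and is the identity elsewhere. It suffices to extend $f$ to a homeomorphism $F_0$
of $N$. Indeed, $F=F_0\cup\tau$ then fixes $\partial X$, is smooth along $\gamma$,
and has $\Theta(F)=\epsilon$ by Lemma~\ref{lem:frames}.

Let $D$ and $D_f$ now denote the double and the twisted double of $N$. Inserting a
collar, write $D_f=N_+\cup_f(\partial N\times I)\cup N_-$. The codimension zero
submanifold
\[
E=N_+\cup(\overline{\partial N\sm C}\times I)\cup N_-
\]
is common to $D_f$ and $D$, because $f$ is the identity outside $C$. The rest of
$D_f$ is $C\times I$, which consists of $k$ copies of $S^2\times B^2$ whose cores
are copies of the $S_i$. Hence $H_3(D_f,E)=0$, and the map
$H_2(D_f)\to H_2(D_f,E)\cong\Z^k$ records intersection numbers with these cores.
This map is zero, since the $S_i$ are null-homologous in $\partial N$. So
$H_2(E)\to H_2(D_f)$ is an isomorphism, and it preserves intersection numbers. The
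same is true with $D$ in place of $D_f$. The composite
\[
\phi\colon H_2(D)\cong H_2(E)\cong H_2(D_f)
\]
is therefore an isometry, and $\phi\, i_-=i_-$ because $N_-\subseteq E$.
Proposition~\ref{prop:extend} provides the extension $F_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{The smooth category}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The closed case is a theorem of Kreck~\cite[Theorem~1]{K79}: an orientation
preserving diffeomorphism of a closed, simply connected $4$-manifold that acts
trivially on homology is smoothly pseudo-isotopic to the identity.

Suppose $\partial X$ is nonempty and connected. Smoothly isotope $F$ to be the
identity near $\partial X$, and round the corners of $X\times I$. Then $\wh F$ is a
diffeomorphism of $D$ acting trivially on homology. Kreck's theorem gives a smooth
pseudo-isotopy from $\wh F$ to the identity, which we may take to be a product near
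both ends. Insert it in a collar of $D$, as in Section~\ref{subsec:trick}. The
resulting diffeomorphism is the identity near $X_-$, and in particular near the
corners. So it is a smooth pseudo-isotopy of $X$.

If $\partial X$ is disconnected, take $X^\circ=X$ in the proof of
Lemma~\ref{lem:straighten} and omit the appeal to Theorem~\ref{thm:smoothing}. This
smoothly isotopes $F$ to be the identity near $\partial X\cup\gamma$, hence near $T$
if the tubes are thin enough. Apply the previous paragraph to $N$, with its corners
rounded, and extend by the identity over $T\times I$.
\end{proof}

\appendix
\section{Avoiding the injectivity theorem for closed manifolds}\label{app}

When $\partial X\neq\emptyset$, we used Theorem~\ref{thm:closed}\eqref{it:unique}
only to obtain the following statement. We give a direct proof, in the spirit of
\cite{K79} and \cite{S02}.

\begin{proposition}
Suppose $\partial X$ is nonempty and connected. Every orientation preserving
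homeomorphism $g$ of $D$ that acts trivially on $H_2(D)$ extends over
$V=X\times I$.
\end{proposition}

\begin{proof}
The closed $5$-manifold $Z=V\cup_gV$ is simply connected. Since $H_1(D)=0$, the map
$H_2(D)\to H_2(V)$ is onto, and $g_*=\Id$, the Mayer--Vietoris sequence shows that
both inclusions $V\to Z$ induce isomorphisms on $H_2$. In particular $H_2(Z)$ is
free. The only obstruction to smoothing $Z$ lies in
$H^4(Z;\Z/2)\cong H_1(Z;\Z/2)=0$~\cite{KS}. By Smale~\cite{Sm} and
Barden~\cite{Bar}, a closed, smooth, simply connected $5$-manifold with free $H_2$
is a (possibly empty) connected sum of linear $S^3$-bundles over $S^2$. So $Z$ is
the boundary of a boundary connected sum $W$ of $B^4$-bundles over $S^2$, and
$H_2(Z)\to H_2(W)$ is an isomorphism. Both $V$ and $W$ are simply connected, with
reduced homology concentrated in degree two, so both inclusions $V\to W$ are
homotopy equivalences. The analogue of Theorem~\ref{thm:hcob} for simply connected
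$6$-dimensional $W$ \cite[Essay~III, \S3.4]{KS} gives a homeomorphism
$V\times I\to W$ that is the identity on one half of the boundary. Its restriction
to the other half is a homeomorphism of $V$ extending $g$.
\end{proof}

Theorem~\ref{thm:pseudo} for closed $X$ can then be recovered from the case of
boundary $S^3$. By the annulus theorem~\cite{Q82}, we can isotope $F$ to be the
identity on a ball. On the complement of the ball $j$ is an isomorphism, so
$F_*=\Id$ implies that the variation of the restriction is zero.

\end{document}
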